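\documentclass[10pt,leqno]{amsart}
\usepackage[letterpaper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathbb B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
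\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\newcommand{\rootstack}[2]{\sqrt[2]{(#1,#2)}}

\title[Categorical reconstruction of conic bundles]{Categorical reconstruction of conic bundles: Dolgachev surfaces and the failure of birational Torelli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that the Kuznetsov component of a smooth rationally connected complex threefold does not determine its birational class. For every $N$ we construct $N$ pairwise non-birational conic bundles over rational surfaces, all with vanishing third integral cohomology, whose Clifford components are equivalent. The common component is the derived category of a Dolgachev surface, and the threefolds come from its twisted relative Jacobians.
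We then measure the failure exactly. The derived category of a general Dolgachev surface of type $(2,m)$, with $m\geq5$ odd, is the Clifford component of precisely $\varphi(m)/2$ birational classes of standard conic bundles over rational surfaces. The numerical class of an abstract spinor bundle tells these classes apart.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Birational reconstruction from the Clifford component}
Categorical Torelli theorems come in two strengths. When little is removed from $\Db(V)$, one expects to recover $V$ itself. For a Fano variety and the orthogonal to $\OO_V$ this is Perry's conjecture. It holds for del Pezzo surfaces \cite{Ela26,LRZ26}, and in higher dimension when the anticanonical classes are very ample \cite{LZ26}. When a whole exceptional block is removed, the remaining Kuznetsov component can be shared by non-isomorphic varieties, and one expects to recover only the birational class. This paper concerns the second expectation.

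Conic bundles give a setting in which the component involves no choices. Let $f:V\to S$ be a standard conic bundle over a smooth projective rational surface. Then $V$ is rationally connected, and
\begin{equation}\label{eq:sod}
\Db(V)=\langle\cK_f,f^*\Db(S)\rangle,\qquad \cK_f=\Ker(Rf_*).
\end{equation}
The second term is generated by an exceptional collection. The first is the Kuznetsov component of $V$. It is the derived category of the even Clifford algebra \cite{Kuz08}, and we call it the Clifford component. Spinor modifications \cite{Kuz25} change the isomorphism class of $V$ without changing $\cK_f$, but they preserve the birational class.

\begin{question}[Birational categorical Torelli]\label{q:main}
Let $f:V\to S$ and $f':V'\to S'$ be standard conic bundles over rational surfaces. Does an enhanced equivalence $\cK_f\simeq\cK_{f'}$ imply that $V$ and $V'$ are birational?
\end{question}

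The analogous question has a positive answer for Gushel--Mukai threefolds \cite{BP23,JLLZ24}. For geometrically rational surfaces over a perfect field, Elagin, Schneider, and Shinder conjectured that the nontrivial components of the derived category determine the birational class; see \cite{ESS25,Ela26}. We show that the answer to Question~\ref{q:main} is negative. Since rationally connected complex surfaces are rational, three is the smallest dimension in which such a failure can occur over $\C$.

\subsection{Twisted Jacobians}
Let $X\to B=\PP^1$ be a relatively minimal elliptic surface with $p_g=q=0$. Suppose that its multiple fibers have multiplicities
\begin{equation}\label{eq:type}
(m,\underbrace{2,\ldots,2}_{r}),\qquad m\geq5\text{ odd},\quad r\geq1,
\end{equation}
and that $X$ is general in the sense of Definition~\ref{def:general}. For $r=1$ this is a Dolgachev surface of type $(2,m)$.

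Consider the relative Jacobian of $X$ in degree $d$. If $d$ is prime to $2m$, it is a fine moduli space and a Fourier--Mukai partner of $X$ \cite{Bri98}. We take instead $d=2a$, with $a$ prime to $m$. The double fibers then disappear, and the Jacobian is a rational surface $S_a$. The moduli problem is no longer fine. Its obstruction is a Brauer class of order two, ramified along the $r$ fibers that have lost their multiplicity. This class defines a conic bundle
\[
f_a:V_a\longrightarrow S_a .
\]
The Clifford component of $f_a$ is independent of $a$, while the birational class of $V_a$ remembers $\pm a$ modulo $m$.

\subsection{Main results}
Our first theorem answers Question~\ref{q:main}.

\begin{theorem}\label{thm:main}
For every $N\geq2$ there are smooth projective rationally connected complex threefolds $W_1,\ldots,W_N$, each a standard conic bundle over a rational surface, such that:
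\begin{enumerate}
\item their Clifford components are equivalent as enhanced categories;
\item $H^3(W_i,\Z)=0$ for every $i$;
\item $W_i$ and $W_j$ are not birational for $i\neq j$.
\end{enumerate}
\end{theorem}

This follows from a complete description of the conic bundles sharing one component. Write $\varphi$ for Euler's function.

\begin{theorem}\label{thm:count}
Let $X$ be a general elliptic surface of type \eqref{eq:type}. For every integer $a$ prime to $m$ there is a standard conic bundle $f_a:V_a\to S_a$ over a rational surface, with the following properties.
\begin{enumerate}
\item There is an enhanced equivalence $\cK_{f_a}\simeq\Db(X)$.
\item The threefolds $V_a$ and $V_b$ are birational if and only if $a\equiv\pm b\pmod m$.
\item If $f:V\to S$ is any standard conic bundle over a rational surface with $\cK_f\simeq\Db(X)$, then $V$ is birational to some $V_a$.
\end{enumerate}
Thus the standard conic bundles over rational surfaces with Clifford component $\Db(X)$ form exactly $\varphi(m)/2$ birational classes.
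\end{theorem}

The first counterexample is the pair $V_1,V_2$ for $m=5$. The last theorem identifies the information that the component forgets.

\begin{theorem}\label{thm:spinor}
Let $X$ be as in Theorem~\ref{thm:count}. Let $f:V\to S$ be a standard conic bundle over a rational surface, let $\Psi:\cK_f\to\Db(X)$ be an enhanced equivalence, and let $\cF$ be an abstract spinor bundle on $V$. Then $\rk\Psi(\cF)$ is prime to $m$, and $V$ is birational to $V_a$ if and only if
\[
a\cdot\rk\Psi(\cF)\equiv\pm1\pmod m.
\]
In particular, two such conic bundles are birational if some equivalence of their Clifford components carries the numerical class of an abstract spinor to that of an abstract spinor.
\end{theorem}

\begin{remark}
Each $S_a$ is a rational surface of Picard rank ten, so \eqref{eq:sod} becomes
\[
\Db(V_a)=\langle\Db(X),E_1,\ldots,E_{12}\rangle
\]
with exceptional objects $E_i$. The threefolds therefore have decompositions with identical lists of components. No invariant of these components distinguishes their birational classes; in particular, the Hochschild--Serre algebra used in \cite{LRZ26} does not.
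\end{remark}

\subsection{Outline of the proofs}
We replace $B$ by the stacky line whose stabilizers are the multiplicities \eqref{eq:type}. Over it, $X$ is a family of integral curves of arithmetic genus one. The compactified Jacobian of degree $2a$ is then the square-root stack of $S_a$ along $r$ smooth fibers. The twisted Poincar\'e sheaf identifies $\Db(X)$ with a twisted derived category of this stack, which is the Clifford component of a conic bundle.

The discriminant $\Delta$ of this conic bundle satisfies $|4K_{S_a}+\Delta|\neq\varnothing$. By Sarkisov's theorem, a birational map $V_a\dashrightarrow V_b$ descends to the bases. It preserves the linear system $|m(2K+\Delta)|$, hence the elliptic pencil, and so it identifies the two Jacobians over $\C(B)$.

Conversely, an equivalence $\cK_f\simeq\Db(X)$ sends a general simple Clifford module to a stable bundle on a fiber of $X$, up to shift. This identifies the base of $f$ birationally with a relative moduli space. Pairing with a spinor bundle determines the degree of the stable bundle modulo $2m$, up to sign. A calculation in Galois cohomology then determines the Brauer class.

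\subsection{Comparison with earlier work}
Relative Fourier--Mukai transforms of elliptic surfaces are due to Bridgeland \cite{Bri98}. Their twisted versions were developed by C\u ald\u araru \cite{Cal02} and Donagi--Pantev \cite{DP08}. Our analysis of point objects follows Bridgeland and Maciocia \cite{BM01}.

Uehara \cite{Ueh04} showed that a rational elliptic surface with a multiple fiber can have many non-isomorphic Fourier--Mukai partners. Our bases $S_a$ are of this kind. They are of course birational to one another; the Brauer class is what turns their biregular difference into a birational difference between threefolds. Uehara also constructed non-birational derived equivalent threefolds \cite{Ueh12}. Those are minimal, and hence are not uniruled.

The closest precedent for Theorem~\ref{thm:count}(1) is the work of Ingalls and Kuznetsov \cite{IK15}, which relates Enriques surfaces to Artin--Mumford threefolds. Irrational conic bundles with $H^3=0$ go back to Sarkisov \cite{Sar82}. The relation between $\cK_f$ and rationality was studied by Bernardara and Bolognesi \cite{BB13}. Theorem~\ref{thm:spinor} is a birational counterpart of reconstruction from a component and a distinguished object, as in \cite{JLLZ24,LRZ26}.

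Our threefolds are not Fano, and the results say nothing about Perry's conjecture. We also do not decide whether the $V_a$ are stably birational.

\subsection{Organization}
Section~\ref{sec:prelim} states the facts that we use about conic bundles and elliptic surfaces. Section~\ref{sec:jac} constructs $V_a$ and computes its Clifford component. Section~\ref{sec:bir} compares the birational classes and proves Theorem~\ref{thm:main}. Section~\ref{sec:rec} completes the proofs of Theorems~\ref{thm:count} and \ref{thm:spinor}. Section~\ref{sec:sym} describes the threefolds as relative symmetric squares.

\section{Preliminaries on conic bundles, root stacks, and elliptic surfaces}\label{sec:prelim}

\subsection{Enhancements and Clifford components}
We work over $\C$. Categories carry their standard dg enhancements, and equivalences are $\C$-linear and enhanced. They are therefore represented by Fourier--Mukai kernels \cite{Toe07}.

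A \emph{standard conic bundle} is a flat morphism $f:V\to S$ from a smooth projective threefold to a smooth projective surface such that the fibers are plane conics and the preimage of every irreducible curve is irreducible. Its discriminant $\Delta$ is a nodal curve. The fiber is a pair of distinct lines over a smooth point of $\Delta$, and a double line over a node. The generic fiber is determined by a class $\beta(f)\in\Br(\C(S))[2]$, whose ramification curve is $\Delta$. See \cite[Section 3]{Pro18}.

Let $\cB_0$ be the even Clifford algebra. By \cite[Theorem 4.2]{Kuz08} there is an $S$-linear equivalence
\begin{equation}\label{eq:cliff}
\cK_f\simeq\Db(S,\cB_0).
\end{equation}
The Serre functor is $\mathsf S=(-\otimes_{\cB_0}\cB_0^\vee\otimes\omega_S)[2]$. Up to a line bundle, $\cB_0^\vee$ is the odd part of the Clifford algebra, which is an invertible bimodule \cite[Section 3]{Kuz08}. Hence $\mathsf S[-2]$ permutes the simple modules supported at a given point $s\in S$.

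These simple modules are read off from the fiber of $\cB_0$. At a node of $\Delta$ there is one. At a smooth point of $\Delta$ there are two, with a nonsplit extension between them. For $s\notin\Delta$ the algebra is Azumaya near $s$, and the unique simple module $\Sigma_s$ satisfies
\begin{equation}\label{eq:simple}
\Ext^\bullet(\Sigma_s,\Sigma_s)=\Lambda^\bullet T_sS,\qquad \mathsf S(\Sigma_s)\cong\Sigma_s[2].
\end{equation}
Under \eqref{eq:cliff} it corresponds, up to shift, to $\OO(-1)$ on the fiber $V_s\cong\PP^1$.

An \emph{abstract spinor bundle} is a rank-two bundle $\cF$ on $V$ with $Rf_*\cF=0$ and $c_1(\cF)=K_{V/S}$ modulo $f^*\Pic(S)$. Every conic bundle has one \cite{Kuz25}. Its restriction to a smooth fiber is acyclic, hence is $\OO(-1)^{\oplus2}$. Thus
\begin{equation}\label{eq:chi2}
\chi(\cF,\Sigma_s)=\pm2\qquad(s\notin\Delta).
\end{equation}

\subsection{Brauer classes and root stacks}
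We use the following two results.

\begin{theorem}[{\cite{AM72,Sar82}; see \cite[Section 3]{Pro18}}]\label{thm:AM}
Let $S$ be a smooth projective rational surface, and let $\beta\in\Br(\C(S))$ have order two and smooth ramification curve $\Delta$. There is a standard conic bundle $f:V\to S$ with discriminant $\Delta$ and $\beta(f)=\beta$.
\end{theorem}

\begin{theorem}[{\cite[Section 3.6]{Kuz08}; see also \cite{CI04}}]\label{thm:root}
If $\Delta$ is smooth, there is an Azumaya algebra on the root stack $\cS=\rootstack S\Delta$ which agrees with $\cB_0$ off $\Delta$ and whose category of coherent modules is equivalent to that of $\cB_0$.
\end{theorem}

Since $\cS$ is regular, the restriction $H^2(\cS,\mathbb G_m)\to\Br(\C(S))$ is injective \cite[Proposition 2.5]{AnM20}. Thus $\beta(f)$ extends uniquely to $\cS$, and Theorem~\ref{thm:root} gives
\begin{equation}\label{eq:twisted}
\cK_f\simeq\Db(\cS,\beta(f)).
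\end{equation}

\subsection{Birational rigidity}

\begin{theorem}[{Sarkisov \cite{Sar82}; see \cite{Pro18}}]\label{thm:sarkisov}
Let $f:V\to S$ and $f':V'\to S'$ be standard conic bundles, and suppose that $|4K_S+\Delta|\neq\varnothing$. For every birational map $\chi:V\dashrightarrow V'$ there is a birational map $g:S\dashrightarrow S'$ with $f'\circ\chi=g\circ f$.
\end{theorem}

\subsection{Torsors under a rational elliptic surface}\label{subsec:torsors}
Put $B=\PP^1$ and $K=\C(B)$. Let $J\to B$ be the rational elliptic surface
\[
y^2=x^3+g_4x+g_6,
\]
where $g_4$ and $g_6$ are general binary forms of degrees four and six. Its singular fibers are twelve nodal cubics. An automorphism of $B$ preserving the $j$-invariant permutes the six general zeros of $g_6$. Consequently
\begin{equation}\label{eq:noaut}
\sigma\in\Aut(B),\quad j\circ\sigma=j\quad\Longrightarrow\quad\sigma=\mathrm{id}.
\end{equation}
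Let $E$ be the generic fiber. Since $j$ is nonconstant, $\End(E)=\Z$.

For $t\in B$, let $\OO_t^h$ be the henselian local ring and $K_t$ its fraction field. For a rational elliptic surface, Ogg--Shafarevich theory gives
\begin{equation}\label{eq:OS}
H^1(K,E)\xrightarrow{\ \sim\ }\bigoplus_{t\in B}H^1(K_t,E),\qquad
H^1(K_t,E)\cong(\Q/\Z)^2\ \text{ if $J_t$ is smooth};
\end{equation}
see \cite[Chapter V]{CD89} and \cite{Ueh04}. For $\gamma\in H^1(K,E)$, write $\gamma_t$ for its components, $C_\gamma$ for the corresponding genus-one curve over $K$, and $X_\gamma\to B$ for its relatively minimal model. We have $\Pic^d(C_\gamma)=C_{d\gamma}$. Since $\Br(K)=0$, the degrees of line bundles on $C_\gamma$ are exactly the multiples of the order of $\gamma$.

Suppose that $\gamma$ is supported at points where $J$ is smooth. We use the following facts from \cite[Chapter V]{CD89}. The fiber of $X_\gamma$ over $t$ is $m_tF_t$, where $m_t$ is the order of $\gamma_t$ and $F_t$ is a curve of the same type as $J_t$. Moreover $p_g=q=0$, and
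\begin{equation}\label{eq:canonical}
K_{X_\gamma}\sim-F+\sum_t(m_t-1)F_t,
\end{equation}
where $F$ is a general fiber. If there is exactly one multiple fiber $m_tF_t$, then $K_{X_\gamma}\sim-F_t$, and $X_\gamma$ is rational by Castelnuovo's criterion.

\begin{definition}\label{def:general}
Let $m\geq5$ be odd and let $r\geq1$. Choose distinct points $t_0,\ldots,t_r\in B$ where $J$ is smooth. By \eqref{eq:OS} there is a class $\gamma$ such that $\gamma_{t_0}$ has order $m$, each of $\gamma_{t_1},\ldots,\gamma_{t_r}$ has order two, and all other components vanish. We call $X=X_\gamma$ a \emph{general elliptic surface of type} $(m,2,\ldots,2)$.
\end{definition}

We fix such a surface. The class $\gamma$ has order $2m$. Therefore
\begin{equation}\label{eq:index}
D\cdot F\in2m\Z\quad\text{for every divisor $D$ on $X$},\qquad
K_X\equiv\Bigl(\frac r2-\frac1m\Bigr)F.
\end{equation}
In particular, $X$ has Kodaira dimension one.

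\section{Clifford components via twisted Jacobians}\label{sec:jac}

\subsection{The stacky base}
Let $\BB_0$ be the $m$-th root stack of $B$ at $t_0$, let $\BB_1=\rootstack B{t_1+\cdots+t_r}$, and put $\BB=\BB_0\times_B\BB_1$.

\begin{lemma}\label{lem:integral}
The elliptic fibration lifts to a representable, proper, flat morphism $X\to\BB$ whose geometric fibers are integral curves of arithmetic genus one.
\end{lemma}
\begin{proof}
The divisors $F_{t_i}$ are roots of the pullbacks of the points $t_i$, so they define the lift. It is representable and proper because $X$ is a projective scheme and $\BB$ is separated. It is flat because $X$ is integral and dominates the smooth stacky curve $\BB$.

Only the fibers over the stacky points need attention. Take an \'etale chart $U\to\BB$ with a coordinate $u$ such that $u^{m_{t_i}}$ is a coordinate on $B$ at $t_i$. The surface $X_U$ is \'etale over $X$, and its fiber $u=0$ is the preimage of the smooth curve $F_{t_i}$. This fiber is therefore smooth. It is connected, because $X_U\to U$ is proper with geometrically connected generic fiber.
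\end{proof}

For $d\in\Z$, let $\cS^d\to\BB$ be the relative compactified Jacobian of degree $d$. It parametrizes torsion-free sheaves of rank one and degree $d$ on the fibers of $X\to\BB$. It exists over each \'etale chart by \cite{AK80}, and its formation commutes with base change. The stack of these sheaves is a $\mathbb G_m$-gerbe over $\cS^d$. Denote its class by $\beta^d\in H^2(\cS^d,\mathbb G_m)$. There is a twisted universal sheaf $\mathcal U$ on $\cS^d\times_{\BB}X$.

\begin{proposition}\label{prop:FM}
The stack $\cS^d$ is smooth, and its geometric fibers over $\BB$ are integral. The sheaf $\mathcal U$ induces an equivalence
\[
\Db(\cS^d,-\beta^d)\xrightarrow{\ \sim\ }\Db(X).
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:integral}, $\BB$ is covered by \'etale charts $U$ over which $X_U\to U$ has a section $e$ in its smooth locus. On such a chart, $x\mapsto I_x((d+1)e)$ is an isomorphism $X_U\cong\cS^d_U$ \cite{AK80}. This proves the first assertion.

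On the same chart the gerbe is trivial, and $\mathcal U$ is the ideal sheaf of the diagonal in $X_U\times_UX_U$, up to line bundles from the two factors. This ideal sheaf is the kernel of an autoequivalence for a family of integral genus-one curves \cite{Bri98,BK06}. The functor defined by $\mathcal U$ is linear over $\BB$. Its adjoint and the two adjunction morphisms commute with \'etale base change. The adjunction morphisms are isomorphisms on every chart, and hence are isomorphisms. This is the usual descent argument for twisted Poincar\'e sheaves; compare \cite{Cal02} and, for stacks, \cite{BS20}.
\end{proof}

\subsection{The Jacobian of even degree}
Let $a$ be prime to $m$, and put
\[
S_a=X_{2a\gamma}.
\]
The class $2a\gamma$ is supported at $t_0$ and has order $m$. Thus $S_a$ is a rational surface with a single multiple fiber $mF_0$. Its fibers $\Delta_1,\ldots,\Delta_r$ over $t_1,\ldots,t_r$ are smooth elliptic curves. With $\Delta=\Delta_1+\cdots+\Delta_r$, formula \eqref{eq:canonical} gives
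\begin{equation}\label{eq:halphen}
K_{S_a}\sim-F_0,\qquad\Delta\sim rmF_0.
\end{equation}

\begin{lemma}\label{lem:rootstack}
There is an isomorphism $\cS^{2a}\cong\rootstack{S_a}{\Delta}$ extending the identification of the generic fibers with $C_{2a\gamma}$.
\end{lemma}
\begin{proof}
The proof of Lemma~\ref{lem:integral} shows that $S_a$ is a family of integral genus-one curves over $\BB_0$. Hence the smooth stack
\[
\rootstack{S_a}{\Delta}=S_a\times_B\BB_1=S_a\times_{\BB_0}\BB
\]
is such a family over $\BB$. Over an \'etale chart of $\BB$, this stack and $\cS^{2a}$ become regular proper models of the same genus-one curve. Both have integral fibers, so both are relatively minimal. The identity of the generic fiber therefore extends uniquely to an isomorphism. By uniqueness, these isomorphisms descend to $\BB$.
\end{proof}

Write $\beta_a$ for $\beta^{2a}$, and also for its restrictions to $C_{2a\gamma}$ and to $\C(S_a)$.

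\begin{proposition}\label{prop:ramification}
The class $\beta_a$ has order two, and its ramification curve on $S_a$ is exactly $\Delta$.
\end{proposition}
\begin{proof}
Let $N$ be a line bundle on $C_\gamma$. The determinant of cohomology of $\mathcal U\otimes N$ is a twisted line bundle on $C_{2a\gamma}$ of weight $2a+\deg N$. Taking $\deg N=0$ and $\deg N=2m$ shows that $\beta_a$ is killed by $\gcd(2a,2m)=2$.

By Lemma~\ref{lem:rootstack}, the class is defined on $S_a\setminus\Delta$. Suppose that it is unramified along some $\Delta_i$, and put $t=t_i$. By purity it extends to the regular scheme $S_a\times_B\Spec\OO_t^h$. The Brauer group of this scheme equals that of its closed fiber \cite[Th\'eor\`eme 3.1]{Gro68}, which is zero. Thus $\beta_a$ vanishes on $(C_{2a\gamma})_{K_t}$, and there is an untwisted Poincar\'e bundle on $(C_{2a\gamma}\times C_\gamma)_{K_t}$.

Regard this bundle as a family of line bundles on the first factor. It defines a morphism
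\[
(C_\gamma)_{K_t}\longrightarrow\Pic^e(C_{2a\gamma})_{K_t}
\]
for some $e$. Over an algebraic closure this is the autoduality of an elliptic curve, so it is an isomorphism. The target has a $K_t$-point because $2a\gamma_t=0$. The source has none because $\gamma_t\neq0$. This contradiction shows that $\beta_a$ ramifies along every $\Delta_i$. In particular it is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}(1)]
By Theorem~\ref{thm:AM} and Proposition~\ref{prop:ramification}, there is a standard conic bundle $f_a:V_a\to S_a$ with discriminant $\Delta$ and class $\beta_a$. We fix one; its birational class does not depend on the choice. Since $\beta_a=-\beta_a$, equation \eqref{eq:twisted}, Lemma~\ref{lem:rootstack}, and Proposition~\ref{prop:FM} give
\[
\cK_{f_a}\simeq\Db\bigl(\rootstack{S_a}{\Delta},\beta_a\bigr)\simeq\Db(\cS^{2a},-\beta^{2a})\simeq\Db(X).\qedhere
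\]
\end{proof}

\section{The birational classes}\label{sec:bir}
Let $a$ and $b$ be prime to $m$. Denote the discriminants on $S_a$ and $S_b$ by $\Delta$ and $\Delta'$. We first show that the Brauer class recovers the elliptic pencil.

\begin{lemma}\label{lem:pencil}
If $g:S_a\dashrightarrow S_b$ is birational and $g^*\beta_b=\beta_a$, then $a\equiv\pm b\pmod m$.
\end{lemma}
\begin{proof}
Choose a common resolution $p:T\to S_a$, $p':T\to S_b$. The components of $\Delta$ and $\Delta'$ have genus one, so their strict transforms are contracted by neither morphism. Ramification along a curve depends only on the associated valuation. Hence $\Delta$ and $\Delta'$ have the same strict transform $\Delta_T$.

The curve $\Delta$ is smooth, and remains so under blow-ups. Thus at each blow-up in a factorization of $p$, its strict transform has multiplicity at most one at the center. It follows that
\[
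2K_T+\Delta_T=p^*(2K_{S_a}+\Delta)+R
\]
with $R$ effective and $p$-exceptional. The same holds for $p'$. Therefore $g$ identifies the linear systems $|m(2K_{S_a}+\Delta)|$ and $|m(2K_{S_b}+\Delta')|$.

By \eqref{eq:halphen}, each of these systems is the pullback of $|\OO_B(rm-2)|$, and $rm-2>0$. Hence $g$ lies over an automorphism of $B$. This automorphism preserves the $j$-invariant, so it is the identity by \eqref{eq:noaut}. We obtain an isomorphism $C_{2a\gamma}\cong C_{2b\gamma}$ of curves over $K$. It acts on their common Jacobian $E$ by $\pm1$, so $2a\gamma=\pm2b\gamma$. Since $\gamma$ has order $2m$, the conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}(2)]
By \eqref{eq:halphen},
\[
4K_{S_a}+\Delta\sim(rm-4)F_0,
\]
which is effective because $m\geq5$. By Theorem~\ref{thm:sarkisov}, a birational map $V_a\dashrightarrow V_b$ lies over a birational map $g$ of the bases. It identifies the generic conics, so $g^*\beta_b=\beta_a$. Lemma~\ref{lem:pencil} gives $a\equiv\pm b\pmod m$.

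Conversely, tensoring with a line bundle of degree $2m$ on $C_\gamma$ identifies $(C_{2a\gamma},\beta_a)$ with $(C_{2(a+m)\gamma},\beta_{a+m})$. Dualizing identifies it with $(C_{-2a\gamma},-\beta_{-a})$, and $-\beta_{-a}=\beta_{-a}$. A conic is determined by its Brauer class. Hence $V_a$, $V_{a+m}$, and $V_{-a}$ are birational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $r=1$ and a prime $m\geq2N+1$, and put $W_i=V_i$ for $1\leq i\leq N$. These conic bundles over rational surfaces are rationally connected. Assertions (1) and (3) are the parts of Theorem~\ref{thm:count} already proved.

The surfaces $X$ and $S_i$ have no odd rational cohomology. Additivity of Hochschild homology in \eqref{eq:sod} therefore gives $b_3(V_i)=0$. For a standard conic bundle over a rational surface whose discriminant has $c\geq1$ connected components, the torsion subgroup of $H^3$ is $(\Z/2)^{c-1}$ \cite{AM72,Zag77}. Here $c=1$, which proves (2).
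\end{proof}

\section{Reconstruction of all partners and the distinguished spinor}\label{sec:rec}

\subsection{The Brauer class of a relative moduli space}
Put $L=K(C_\gamma)$.

\begin{lemma}\label{lem:unique}
Let $a$ be prime to $m$, and put $C=C_{2a\gamma}$. Then $\beta_a$ is the only nonzero element of the kernel of $\Br(C)\to\Br(C_L)$.
\end{lemma}
\begin{proof}
The curve $C_\gamma$ has an $L$-point, so a Poincar\'e bundle exists over $L$. Thus $\beta_a$ lies in the kernel. It is nonzero by Proposition~\ref{prop:ramification}. It remains to bound the order of the kernel by two.

Since $\Br(K)=0$, the Hochschild--Serre spectral sequence for Galois descent embeds $\Br(C)$ in $H^1(K,\Pic C_{\overline K})$. The degree sequence of the Picard group gives
\[
H^1(K,\Pic C_{\overline K})=H^1(K,E)/\langle2a\gamma\rangle,\qquad
H^1(L,\Pic C_{\overline L})=H^1(L,E).
\]
The kernel in question therefore embeds in
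\[
\Ker\bigl(H^1(K,E)\to H^1(L,E)\bigr)\big/\langle2a\gamma\rangle.
\]
If $C_\delta$ has an $L$-point, there is a $K$-morphism $C_\gamma\to C_\delta$. It induces an endomorphism $n\in\End(E)=\Z$ of the Jacobian, and then $\delta=n\gamma$. The displayed group is thus $\langle\gamma\rangle/\langle2a\gamma\rangle\cong\Z/2$.
\end{proof}

Let $\rho>0$ and $d$ be coprime. Let $M(\rho,d)$ be the relative moduli space of stable bundles of rank $\rho$ and degree $d$ on the smooth fibers of $X\to B$. By Atiyah's classification \cite{Ati57}, the determinant identifies its generic fiber with $C_{d\gamma}$. The moduli stack is a $\mathbb G_m$-gerbe over it, and defines a class $\beta(\rho,d)\in\Br(C_{d\gamma})$.

This class vanishes over $L$. Indeed, the determinant of cohomology is a twisted line bundle of weight $d$, and the determinant of the fiber at an $L$-point of $C_\gamma$ has weight $\rho$. Lemma~\ref{lem:unique} therefore gives
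\begin{equation}\label{eq:obstruction}
\beta(\rho,2a)\in\{0,\beta_a\}\qquad\text{if }\gcd(a,m)=1.
\end{equation}

\subsection{Images of the simple Clifford modules}
For the rest of this section, $f:V\to S$ is a standard conic bundle over a rational surface, with discriminant $\Delta_f$, and
\[
\Psi:\cK_f\simeq\Db(S,\cB_0)\longrightarrow\Db(X)
\]
is an equivalence. Let $\mathcal P$ be its kernel on $S\times X$.

\begin{lemma}\label{lem:support}
There is a surjective morphism $h:S\to B$ such that $\Psi$ sends every simple module at $s\in S$ to a complex supported on the fiber over $h(s)$.
\end{lemma}
\begin{proof}
Let $\Sigma$ be a simple module at $s$, and put $P=\Psi(\Sigma)$. There are at most two such modules, and $\mathsf S[-2]$ permutes them. Since $\Psi$ commutes with Serre functors, $P\otimes\omega_X^{2}\cong P$.

Let $\Gamma$ be an integral curve in the support of a cohomology sheaf of $P$. Pull this sheaf back to the normalization of $\Gamma$, divide by torsion, and take degrees. The preceding isomorphism gives $K_X\cdot\Gamma=0$. By \eqref{eq:index}, the curve $\Gamma$ lies in a fiber. The support of $P$ is connected because $\End(P)=\C$, so it lies in a single fiber. If there are two simple modules at $s$, they have a nonzero extension. The supports of their images then meet, and lie in the same fiber.

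Let $Z\subset S\times X$ be the support of $\mathcal P$. Its fiber over $s$ is the support of $\Psi(\cB_0\otimes\C(s))$. By the previous paragraph, this is a nonempty subset of one fiber of $X$. Hence the image of $Z$ in $S\times B$ is a closed subset mapping bijectively to $S$. Since $S$ is normal and the characteristic is zero, it is the graph of a morphism $h$. Finally, $\OO_X$ is in the image of $\Psi$, so $Z\to X$ is surjective. Thus $h$ is surjective.
\end{proof}

\begin{proposition}\label{prop:moduli}
There are coprime integers $\rho>0$ and $d$ with the following properties.
\begin{enumerate}
\item For general $s\in S$, the object $\Psi(\Sigma_s)$ is a shift of a stable bundle of rank $\rho$ and degree $d$ on a smooth fiber of $X$.
\item The resulting map $S\dashrightarrow M(\rho,d)$ is birational, and pulls $\beta(\rho,d)$ back to $\beta(f)$.
\end{enumerate}
\end{proposition}
\begin{proof}
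By Lemma~\ref{lem:support}, for general $s$ the object $P_s=\Psi(\Sigma_s)$ is supported on a smooth, non-multiple fiber. We argue as in \cite{BM01}. On a smooth surface, the terms $E_2^{1,0}$ of the spectral sequence
\[
E_2^{p,q}=\bigoplus_i\Ext^p(\mathcal H^i(P_s),\mathcal H^{i+q}(P_s))\Longrightarrow\Ext^{p+q}(P_s,P_s)
\]
survive. Together with \eqref{eq:simple}, this gives
\[
\sum_i\dim\Ext^1(\mathcal H^i(P_s),\mathcal H^i(P_s))\leq2.
\]
Each cohomology sheaf $\mathcal H$ is supported on a fiber, so $\chi(\mathcal H,\mathcal H)=0$. It also satisfies $\mathcal H\otimes\omega_X\cong\mathcal H$. Serre duality then gives
\[
\dim\Ext^1(\mathcal H,\mathcal H)=2\dim\End(\mathcal H).
\]
Consequently $P_s$ has exactly one cohomology sheaf, and this sheaf has only scalar endomorphisms.

A local parameter on $B$ acts on the sheaf by a nilpotent scalar, hence by zero. It is therefore a simple sheaf on a smooth elliptic curve. By \cite{Ati57}, it is either the structure sheaf of a point or a stable bundle of coprime rank and degree.

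Shrink to a dense open set $U\subset S\setminus\Delta_f$ and shift $\Psi$. Then $\mathcal P|_{U\times X}$ is a sheaf, flat over $U$, with an action of the Azumaya algebra $\cB_0|_U$. Equivalently, it is a $\beta(f)$-twisted flat family of the sheaves $P_s$. These sheaves are pairwise non-isomorphic, since the $\Sigma_s$ are.

If they were structure sheaves of points, we would obtain an injective morphism $U\to X$. This is impossible because $S$ is rational and $X$ has Kodaira dimension one. They are therefore stable bundles of a fixed rank $\rho$ and degree $d$. The classifying morphism $U\to M(\rho,d)$ is an injective morphism between irreducible surfaces, and so is birational. The twisted family identifies the pullback of the moduli gerbe with the gerbe of $\pm\beta(f)$. The sign is immaterial because $2\beta(f)=0$.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:count}(3) and Theorem~\ref{thm:spinor}]
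Let $\rho$ and $d$ be as in Proposition~\ref{prop:moduli}, and let $s$ be general. For $G\in\cK_f$, Riemann--Roch on a fiber of $X$ gives
\[
\chi(G,\Sigma_s)=\pm\bigl(d\,\rk\Psi(G)-\rho\,c_1(\Psi(G))\cdot F\bigr).
\]
By \eqref{eq:index}, it follows that
\begin{equation}\label{eq:congruence}
\chi(G,\Sigma_s)\equiv\pm d\,\rk\Psi(G)\pmod{2m}.
\end{equation}
Apply this to an abstract spinor $\cF$. Equation \eqref{eq:chi2} yields
\begin{equation}\label{eq:spinorcong}
d\,\rk\Psi(\cF)\equiv\pm2\pmod{2m}.
\end{equation}
In particular, $\gcd(d,2m)$ divides two.

The surface $S$ is birational to $X_{d\gamma}$. If $d$ were prime to $2m$, then $X_{d\gamma}$ would have the same multiplicities as $X$, and hence Kodaira dimension one. Since $S$ is rational, we conclude that $d=2a$ with $a$ prime to $m$.

We claim that $\beta(f)\neq0$. Otherwise the generic conic is split, and there is a line bundle $\mathcal L$ on $V$ of degree $-1$ on the smooth fibers. Let $G$ be its image under the left adjoint of $\cK_f\hookrightarrow\Db(V)$. Then
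\[
\chi(G,\Sigma_s)=\pm\chi(\mathcal L,\OO_{V_s}(-1))=\pm1.
\]
This contradicts \eqref{eq:congruence}, because $d$ is even.

By Proposition~\ref{prop:moduli} and \eqref{eq:obstruction}, there is now a birational map $S\dashrightarrow S_a$ pulling $\beta_a$ back to $\beta(f)$. The generic conics are isomorphic, so $V$ is birational to $V_a$. This proves Theorem~\ref{thm:count}(3). Together with part (2), it identifies the set of birational classes with $(\Z/m)^\times/\{\pm1\}$, which has $\varphi(m)/2$ elements.

Finally, dividing \eqref{eq:spinorcong} by two gives $a\cdot\rk\Psi(\cF)\equiv\pm1\pmod m$. This congruence determines $\pm a$ modulo $m$, so Theorem~\ref{thm:count}(2) gives the criterion in Theorem~\ref{thm:spinor}. Its last assertion follows because the rank of an object of $\Db(X)$ depends only on its numerical class.
\end{proof}

\section{Relative symmetric squares}\label{sec:sym}
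We finish with a direct description of the birational classes. Since $m$ is odd, every class in $(\Z/m)^\times$ has an odd representative $a$. For such $a$, the surface $X_{a\gamma}$ is the relative Jacobian of $X$ in degree $a$, and is a Fourier--Mukai partner of $X$ by \cite{Bri98}.

\begin{proposition}\label{prop:sym}
If $a$ is prime to $2m$, then $V_a$ is birational to the relative symmetric square of $X_{a\gamma}$ over $B$. In particular, $V_1$ is birational to the relative symmetric square of $X$.
\end{proposition}
\begin{proof}
The Abel map
\[
\Sym^2C_{a\gamma}\longrightarrow\Pic^2(C_{a\gamma})=C_{2a\gamma}
\]
is the projectivization of the rank-two twisted bundle of sections of the universal line bundle. It is thus a conic fibration whose Brauer class is the obstruction to a Poincar\'e bundle. This class is nonzero, by Proposition~\ref{prop:ramification} applied to $a\gamma$ in place of $\gamma$. It vanishes over $L$, because $C_{a\gamma}$ has an $L$-point. By Lemma~\ref{lem:unique}, it equals $\beta_a$.
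\end{proof}

Thus Theorem~\ref{thm:count} has the following geometric form. The derived equivalent surfaces $X_{a\gamma}$, for $a\in(\Z/2m)^\times/\{\pm1\}$, have rationally connected and pairwise non-birational relative symmetric squares. Each of these squares has a standard conic-bundle model with Clifford component $\Db(X)$. Up to birational equivalence, there are no other standard conic bundles over rational surfaces with this component.

\end{document}
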